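\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Optimal bounds for the chi-square approximation of power divergence statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_\lambda$ be the power divergence statistic for $n$ trials and $r$ cells with probabilities $p_1,\ldots,p_r$, and let $S=\sum_jp_j^{-1}$. For $\lambda>-1$ and test functions with two bounded derivatives, we bound the error in the chi-square approximation of $T_\lambda$ by a multiple of $S/n$. The bound is of optimal order, improves a bound of Gaunt by a factor of $r$, and proves his conjecture. We also obtain the optimal rate $n^{-1}$ in the Kolmogorov distance for all real $\lambda$ and all $r\geq7$; this rate was previously known only for Pearson's statistic. For $r\geq8$ and $\lambda>-1$, our Kolmogorov distance bound has the optimal order $S/(n\sqrt r)$. As consequences, the Bartlett correction improves the order of approximation of the likelihood ratio statistic when $r\geq7$, and the Cressie--Read statistic $T_{2/3}$ converges faster than the likelihood ratio statistic when there are many equiprobable cells.
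\end{abstract}

\noindent{\bf AMS 2010 Subject Classification:} Primary 60F05; 62E17

\section{Introduction}

Let $(U_1,\ldots,U_r)$ be the cell counts of $n$ independent trials over $r\geq2$ cells with positive probabilities $\boldsymbol p=(p_1,\ldots,p_r)$. The \emph{power divergence statistics} of Cressie and Read \cite{cr84} are
\[
T_\lambda=\frac{2}{\lambda(\lambda+1)}\sum_{j=1}^rU_j\bigg[\bigg(\frac{U_j}{np_j}\bigg)^\lambda-1\bigg],\qquad\lambda\in\R,
\]
defined by continuity at $\lambda=0,-1$. The values $\lambda=1,2/3,0,-1/2$ give the Pearson, Cressie--Read, likelihood ratio and Freeman--Tukey statistics. Write $Y_\ell$ for a $\chi^2_{(\ell)}$ random variable, $G_\ell$ for its distribution function, and
\[
d=r-1,\qquad p_*=\min_jp_j,\qquad S=\sum_{j=1}^r\frac1{p_j}\geq r^2,\qquad\Lambda=(1+|\lambda|)^2\,\frac{2+\lambda}{1+\lambda}.
\]
Each $T_\lambda$ converges in distribution to $Y_d$ as $n\to\infty$. The error in this approximation has been studied in two ways.

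The first uses smooth test functions. Building on the work of Gaunt, Pickett and Reinert \cite{gpr} on Pearson's statistic, Gaunt \cite{gaunt} proved a bound with explicit constants which has the form
\begin{equation}\label{old}
|\E h(T_\lambda)-\E h(Y_d)|\leq\frac{CS}{n}\big(\sqrt r+|\lambda-1|r+\Lambda\big)\sum_{k=1}^5\|h^{(k)}\|.
\end{equation}
Here $\|\cdot\|$ is the supremum norm, $\lambda>-1$, $np_*\geq r$, and $np_*\geq2(\lambda-3)^2$ if $\lambda\geq3$. The term $\sqrt r$ can be dropped if $\|h\|$ is included in the sum. For $r=2$, the bound was improved by Gaunt and Sutcliffe \cite{gs}. It was conjectured in \cite{gaunt} that $n/(S\lambda^2)\to\infty$ suffices for the approximation however large $r$ is. That paper also asked whether convergence is faster for $\lambda=2/3$ when $r$ is large.

The second uses the Kolmogorov distance $\dK(X,Y)=\sup_{z\in\R}|\PP(X\leq z)-\PP(Y\leq z)|$, and leads to lattice point problems. For Pearson's statistic, G\"otze and Ulyanov \cite{gu} obtained the rate $n^{-1}$ for fixed $\boldsymbol p$ and $r\geq6$; see \cite{nssu} for recent dimension-dependent bounds for quadratic forms. For $\lambda\neq1$, the statistic contains a cubic term of order $n^{-1/2}$, and results for quadratic forms do not apply. Ulyanov and Zubov \cite{uz} obtained the rate $n^{-1+1/r}$. Assylbekov \cite{a10} improved this to $n^{-1+6/(7r-3)}$ for $4\leq r\leq8$ and $n^{-1+5/(6r-4)}$ for $r\geq9$. Puchkin and Ulyanov \cite{pu} reached $n^{-1}$, up to logarithms, for a randomised substitute for $T_\lambda$. The expansions of \cite{read,sf} contain a discontinuous term, and the known bounds for this term are larger than the $n^{-1}$ correction. In particular, they do not show whether the Bartlett correction \cite{williams} helps for multinomial data, which was questioned by Frydenberg and Jensen \cite{fj}. For normal and Poisson approximation when there are many cells, see \cite{daly,morris}.

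In this paper, we replace the bracket in (\ref{old}) by $\Lambda$, use two derivatives in place of five, and weaken the condition on $np_*$. We then obtain bounds of optimal order in the Kolmogorov distance. The dependence on $r$ comes from splitting off one cell at a time. The lattice effects are controlled by estimates for exponential sums.

Section \ref{sec2} contains the main results, Section \ref{sec3} the lemmas, and Section \ref{sec4} the proofs of the main results. The exponential sums are estimated in Appendices \ref{appA} and \ref{appB}.

\section{Main results}\label{sec2}

Let $C_b^{1,2}$ be the class of $h:\R\to\R$ such that $h'$ is bounded and Lipschitz, with Lipschitz constant $\|h''\|$. A test function on $\R^+$ can be extended linearly without changing $\|h'\|$ or $\|h''\|$. We write $C$ for an absolute constant and $C_\lambda$, $C_r$ for constants depending only on the subscript, and we use $O(\cdot)$ in the same way. For $\lambda>-1$, let $\beta=\E T_\lambda-d$.

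\begin{theorem}\label{thm1}
Let $\lambda>-1$, $r\geq2$ and $np_*\geq(1+|\lambda|)^2/20$. Then, for $h\in C_b^{1,2}$,
\begin{align}
\label{s1}|\E h(T_\lambda)-\E h(Y_d)|&\leq\frac{C\Lambda S}{n}\big(\|h'\|+\|h''\|\big),\\
\label{s2}|\E h(T_\lambda)-\E h(Y_d+\beta)|&\leq\frac{C_\lambda S}{n\sqrt r}\big(\|h'\|+\|h''\|\big).
\end{align}
\end{theorem}

The condition on $np_*$ is implied by the conditions for (\ref{old}). The next theorem concerns a fixed number of cells and covers every index, including $\lambda\leq-1$.

\begin{theorem}\label{thm2}
Let $\lambda\in\R$.
\begin{itemize}
\item[(i)] If $r\geq8$, then $\dK(T_\lambda,Y_d)\leq C_r(1+|\lambda|)^2/(np_*)$ for all $n$ and $\boldsymbol p$.
\item[(ii)] Fix $\lambda\neq1$, $r\geq7$ and $\boldsymbol p$. There are constants $a_0,\ldots,a_3$, not all zero, such that, uniformly in $z$,
\[
\PP(T_\lambda\leq z)=G_d(z)+\frac1n\sum_{k=0}^3a_kG_{d+2k}(z)+o(n^{-1}).
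\]
In particular, $n\,\dK(T_\lambda,Y_d)$ has a finite positive limit.
\item[(iii)] If $r=6$, then $\dK(T_\lambda,Y_d)=O_{\lambda,\boldsymbol p,\epsilon}(n^{-1+\epsilon})$ for every $\epsilon>0$.
\end{itemize}
\end{theorem}

For $\lambda>-1$, we can also determine the dependence on $r$.

\begin{theorem}\label{thm3}
Let $\lambda>-1$, $r\geq8$ and $np_*\geq(1+|\lambda|)^2/20$. Then
\begin{equation}\label{k1}
\dK(T_\lambda,Y_d)\leq\frac{C\Lambda S}{n\sqrt r},\qquad\dK(T_\lambda,Y_d+\beta)\leq\frac{C_\lambda S}{nr}.
\end{equation}
For Pearson's statistic $\beta=0$, so $\dK(T_1,Y_d)\leq CS/(nr)\leq C/(np_*)$.
\end{theorem}

\begin{corollary}\label{cor1}
Fix $r\geq7$ and $\boldsymbol p$, and let $q=1+(S-1)/(6nd)$ be the Bartlett factor. Then $\dK(T_0/q,Y_d)=o(n^{-1})$, whereas $\dK(T_0,Y_d)$ is of exact order $n^{-1}$.
\end{corollary}

Let $d_2(X,Y)$ be the supremum of $|\E h(X)-\E h(Y)|$ over $h$ with $\|h'\|,\|h''\|\leq1$, and let $b_\lambda=(\lambda-1)(3\lambda-2)/12$.

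\begin{corollary}\label{cor2}
Fix $\lambda>-1$, and let $r\to\infty$ and $np_*\to\infty$.
\begin{itemize}
\item[(i)] Let $\lambda\notin\{2/3,1\}$. Then $d_2(T_\lambda,Y_d)\sim|b_\lambda|S/n$. Also, $\dK(T_\lambda,Y_d)\to0$ if and only if $S/(n\sqrt r)\to0$, and in that case $\dK(T_\lambda,Y_d)\sim|b_\lambda|S/(2n\sqrt{\pi r})$.
\item[(ii)] Let $p_1=\cdots=p_r$. Then $d_2(T_{2/3},Y_d)\to0$ if and only if $n/r^{3/2}\to\infty$, and $\dK(T_{2/3},Y_d)\to0$ if and only if $n/r^{5/4}\to\infty$.
\end{itemize}
\end{corollary}

\begin{remark}[Optimality]
By Corollary \ref{cor2}(i), the orders $S/n$ in (\ref{s1}) and $S/(n\sqrt r)$ in (\ref{k1}) cannot be improved, and neither can the growth $\lambda^2$ of $\Lambda$. The pole at $\lambda=-1$ is needed in (\ref{s1}), since an empty cell contributes $2np_j/(1+\lambda)$ to $T_\lambda$. The norm $\|h''\|$ cannot be dropped either: for $r=2$ the support of $T_\lambda$ has gaps of order $n^{-1/2}$, so the Wasserstein distance is at least of that order.
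\end{remark}

\begin{remark}[The questions of Gaunt]
By (\ref{s1}), $d_2(T_\lambda,Y_d)\to0$ whenever $n/(S\Lambda)\to\infty$, with all parameters allowed to vary. This is the conjecture of \cite{gaunt}, since $\Lambda$ is of order $\lambda^2$ away from $\lambda=0,-1$. For equiprobable cells, the thresholds for $n$ in Corollary \ref{cor2}(i) are $r^2$ and $r^{3/2}$. Part (ii) therefore shows that convergence is indeed faster for $\lambda=2/3$.
\end{remark}

\begin{remark}[Limitations]
Unlike \cite{gaunt,gs}, we do not compute numerical constants. The natural range for the Kolmogorov rate $n^{-1}$ is $r\geq6$, as in \cite{gu}. For $\lambda\neq1$ we miss this by a factor $n^\epsilon$ at $r=6$, and our Kolmogorov distance bounds are uniform in $\boldsymbol p$ only for $r\geq8$.
\end{remark}

\section{Preliminary lemmas}\label{sec3}

Put $m_j=np_j$ and order the cells so that $m_1\leq\cdots\leq m_r$. Let $\sigma_j=\sqrt{m_j}$, $X_j=(U_j-m_j)/\sigma_j$ and $X=(X_1,\ldots,X_r)$. Let $L=1+|\lambda|$ and, for $\lambda>-1$, let $K=(2+\lambda)/(1+\lambda)$, so that $\Lambda=KL^2$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable. The variables $Y_\ell$ are independent of everything else, and $Y_0=0$. By mollification, test functions may be assumed smooth.

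Define $\phi$ by $\phi(1)=\phi'(1)=0$ and $\phi''(x)=2x^{\lambda-1}$, and let $F_m(u)=m\phi(u/m)$. Then $T_\lambda=\sum_jF_{m_j}(U_j)$. The cubic and quartic terms in the Taylor expansion of $T_\lambda$ are $P_3(X)$ and $P_4(X)$, where
\[
P_3(s)=\sum_jc_js_j^3,\quad P_4(s)=\sum_jc_j's_j^4,\quad c_j=\frac{\lambda-1}{3\sigma_j},\quad c_j'=\frac{(\lambda-1)(\lambda-2)}{12\sigma_j^2}.
\]
For real $a$ and $m_j\geq1/40$, we have
\begin{equation}\label{mgf}
\E\ee^{aX_j}\leq\exp\{m_j(\ee^{a/\sigma_j}-1-a/\sigma_j)\}\leq C_a.
\end{equation}
This turns the following pointwise bounds into bounds for all moments.

\begin{lemma}\label{taylor}
Let $\lambda>-1$, $m\geq L^2/40$, $u\geq0$ and $s=(u-m)/\sqrt m$. Put $\xi_m(u)=F_m(u)-s^2-(\lambda-1)s^3/(3\sqrt m)$. Then $0\leq F_m(u)\leq CK\ee^{C|s|}$ and
\[
|\xi_m(u)|\leq\frac{C\Lambda}{m}\ee^{C|s|},\qquad\Big|F_m(u+1)-F_m(u)-\frac{2s}{\sqrt m}\Big|\leq\frac{CKL}{m}\ee^{C|s|}.
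\]
\end{lemma}

\begin{proof}
For $x\geq1/2$ and $i=2,3,4$, we have $|\phi^{(i)}(x)|\leq CL^{i-2}\ee^{L|x-1|}$. Since $L|u/m-1|\leq C|s|$ and $L/m\leq C$, Taylor's theorem gives all three bounds when $u\geq m/2$. If $u<m/2$, then $1\leq4s^2/m$ and $F_m(u)\leq m\phi(0)=2m/(1+\lambda)\leq8Ks^2$. This gives the first bound. Each term on the left of the other two is then at most $CK\ee^{C|s|}$, and we multiply by $4s^2/m\geq1$.
\end{proof}

The vector $X$ takes values in $\mathcal L=\{((u_j-m_j)/\sigma_j)_j:u\in\Z^r,\ \sum_ju_j=n\}$. This is a translate of a lattice in the hyperplane $\mathcal H=\{s:\sum_j\sqrt{p_j}s_j=0\}$. The lattice has covolume $v=\sqrt n/\prod_j\sigma_j$ and a basis of vectors of length at most $\sqrt{2/m_1}$. Let $w(s)=(2\pi)^{-d/2}\prod_jw_j(s_j)$, where
\[
w_j(x)=\ee^{-x^2/2}\big(1+q_j(x)+\tfrac12q_j(x)^2\big)>0,\qquad q_j(x)=\frac{x^3-3x}{6\sigma_j}-\frac{x^4-3x^2+1}{12\sigma_j^2}.
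\]
The following local expansion is standard; compare \cite{ouimet,sf}.

\begin{lemma}\label{local}
If $m_1\geq1/40$, then
\[
\sum_{s\in\mathcal L}(1+|s|^6)\Big|\PP(X=s)-\Big(1+\frac1{12n}\Big)vw(s)\Big|\leq C_rm_1^{-3/2}.
\]
\end{lemma}

\begin{proof}
Both measures have bounded moments of every order, by (\ref{mgf}) and by comparison with a Gaussian integral. We may therefore assume that $m_1$ is large and discard the region $|s|>m_1^{1/6}$. In the remaining region, write $\PP(X=s)=\prod_j\PP(\mathrm{Po}(m_j)=u_j)/\PP(\mathrm{Po}(n)=n)$. By Stirling's formula,
\[
\log\big(\sqrt{2\pi}\sigma_j\PP(\mathrm{Po}(m_j)=u_j)\big)=-s_j^2/2+q_j(s_j)+O\big((1+|s_j|^5)\sigma_j^{-3}\big),
\]
and likewise for the denominator. Hence the relative error in the stated approximation is $O_r((1+|s|^9)m_1^{-3/2})$.
\end{proof}

We next treat two cells. Bounds like the first one below were obtained by Stein's method in \cite{gs}. We give a proof because we also need the second.

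\begin{lemma}\label{two}
Let $r=2$, $\lambda>-1$, $m_1\geq L^2/40$ and $h\in C_b^{1,2}$. Then $|\E h(T_\lambda)-\E h(Y_1)|$ is at most $C\Lambda(\|h'\|+\|h''\|)/m_1$. If $h'(0)=0$, it is also at most $C_\lambda\|h''\|/m_1$.
\end{lemma}

\begin{proof}
Assume $h(0)=0$. By Lemma \ref{taylor}, $T_\lambda=|X|^2+P_3(X)+\xi$ with $\|\xi\|_2\leq C\Lambda/m_1$. Also, $\E P_3(X)^2\leq CL^2/m_1$. We may therefore replace $h(T_\lambda)$ by $h(|X|^2)+P_3(X)h'(|X|^2)$. By Lemma \ref{local}, the mean of the latter is $v\sum_{\mathcal L}(g_0+g_1)+O(L\|h'\|/m_1)$, where
\[
g_0(s)=\varphi(s)h(|s|^2),\qquad g_1(s)=\varphi(s)\Big\{h(|s|^2)\sum_j\frac{s_j^3-3s_j}{6\sigma_j}+P_3(s)h'(|s|^2)\Big\}
\]
and $\varphi$ is the standard normal density on the line $\mathcal H$. The mesh of $\mathcal L$ is $v\leq\sqrt{2/m_1}$. By the midpoint rule, replacing the sum by an integral costs at most
\[
v^2\int|g_0''|+v\int|g_1'|\leq CL(\|h'\|+\|h''\|)/m_1.
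\]
Finally, $\int g_0=\E h(Y_1)$, and $\int g_1=0$ because $g_1$ is odd. For the second bound, repeat the argument using $|h'(x)|\leq|x|\|h''\|$ in place of $|h'(x)|\leq\|h'\|$.
\end{proof}

In the next three lemmas, the assumptions of Theorem \ref{thm1} are in force. Merge the cells $k,\ldots,r$, and put
\[
R_k=\sum_{j\geq k}U_j,\quad M_k=\sum_{j\geq k}m_j,\quad\rho_k=1+\eta_k=\frac{R_k}{M_k},\quad W_k=\sum_{j<k}F_{m_j}(U_j)+F_{M_k}(R_k).
\]
Thus $W_k$ is the statistic of the merged table, $W_1=0$ and $W_r=T_\lambda$. Comparing second derivatives in $x$ shows that $\phi(\rho x)=\rho^{\lambda+1}\phi(x)+\phi(\rho)+\rho\phi'(\rho)(x-1)$. Hence, when $R_k>0$,
\begin{equation}\label{split}
W_{k+1}=W_k+\rho_k^\lambda T',\qquad T_\lambda=W_k+\rho_k^\lambda T''.
\end{equation}
Given $R_k$, the variables $T'$ and $T''$ are independent of $W_k$ and are power divergence statistics for $R_k$ trials. Their expected counts are $\rho_k(m_k,M_{k+1})$ and $\rho_k(m_k,\ldots,m_r)$, respectively. This is a version of the classical partition of chi-square \cite{lancaster}.

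Let $(\mu_1,\ldots,\mu_k)=(m_1,\ldots,m_{k-1},M_k)$. Let $U_1^-,\ldots,U_k^-$ be the counts in the merged table after $n-1$ trials, and $W_k^-=\sum_jF_{\mu_j}(U_j^-)$. For bounded continuous $g$, define
\[
\omega_k(g)=\max_{(W,\mathcal G)}\Big\|\sup_{x\in\R}\E\big[|g(W+x)|\,\big|\,\mathcal G\big]\Big\|_2,
\]
where $(W,\mathcal G)$ runs over $(W_k,\sigma(R_k))$ and $(W_k^-,\sigma(U_j^-,U_k^-))$, $j\leq k$. This seminorm is at most $\|g\|$, and it does not increase when $g$ is replaced by an average of its translates. If $\zeta,\zeta'$ are $\mathcal G$-measurable, then
\begin{equation}\label{om}
\E|\zeta g(W+\zeta')|\leq\|\zeta\|_2\,\omega_k(g).
\end{equation}
Except in the proof of the second bound in (\ref{k1}), one may read $\|g\|$ for $\omega_k(g)$. Finally, let $\delta_k=1/m_k+r/n$.

\begin{lemma}\label{odd}
If $g$ and $g'$ are bounded and continuous, then $|\E[\eta_kg(W_k)]|\leq CKL\delta_k\,\omega_k(g')$.
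\end{lemma}

\begin{proof}
Let $\Psi(x)=\E g(x+Y_2)$. Integration by parts gives $\Psi-2\Psi'=g$. Hence $\omega_k(\Psi')$ and $\omega_k(\Psi'')$ are at most $\omega_k(g')$. Put
\[
y_j=U_j^-/\mu_j-1,\qquad\Delta_j=F_{\mu_j}(U_j^-+1)-F_{\mu_j}(U_j^-).
\]
By (\ref{mgf}) and Lemma \ref{taylor}, $\|y_j\|_4\leq C\mu_j^{-1/2}$ and $\|\Delta_j-2y_j\|_4\leq CKL/\mu_j$. We first replace $\Delta_j$ by $2y_j$ and then expand in $y_j$. Bounding the integral remainders by (\ref{om}), we get
\[
\E\Psi(W_k^-+\Delta_j)=\E\Psi(W_k^-)+2\E[y_j\Psi'(W_k^-)]+O\big(KL\omega_k(g')/\mu_j\big).
\]
By exchangeability of the trials, and by conditioning on the last trial,
\[
\E[\rho_k\Psi(W_k)]=\E\Psi(W_k^-+\Delta_k),\qquad\E\Psi(W_k)=\sum_j\frac{\mu_j}n\E\Psi(W_k^-+\Delta_j).
\]
Since $\sum_j\mu_jy_j=-1$, subtraction gives
\begin{equation}\label{o1}
\E[\eta_k\Psi(W_k)]=2\E[y_k\Psi'(W_k^-)]+O\big(KL\delta_k\omega_k(g')\big).
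\end{equation}
Next, $\|y_k\Delta_j\|_2\leq C(1/\mu_k+KL/\mu_j)$. Conditioning on the last trial again, we obtain
\begin{align}
\E[\eta_k\Psi'(W_k)]&=\sum_j\frac{\mu_j}n\E\Big[\Big(y_k+\frac{\mathbf 1_{j=k}}{\mu_k}\Big)\Psi'(W_k^-+\Delta_j)\Big]\nonumber\\
\label{o2}&=\E[y_k\Psi'(W_k^-)]+O\big(KL\delta_k\omega_k(g')\big).
\end{align}
Now subtract twice (\ref{o2}) from (\ref{o1}).
\end{proof}

\begin{lemma}\label{step}
Let $1\leq k\leq d$, $h\in C_b^{1,2}$ and $\beta_k=\E[W_{k+1}-W_k]-1$. Then $|\beta_k|\leq C_\lambda/m_k$ and
\begin{align}
\label{st1}|\E h(W_{k+1})-\E h(W_k+Y_1)|&\leq C\Lambda\delta_k\big(\|h'\|+\|h''\|\big),\\
\label{st2}|\E h(W_{k+1})-\E h(W_k+Y_1+\beta_k)|&\leq C_\lambda\delta_k\Big(\omega_k(h'')+\frac{\omega_k(h')}{\sqrt{r-k}}\Big).
\end{align}
\end{lemma}

\begin{proof}
Drop the index $k$ from $m,M,R,\rho,\eta$, and put $M'=M-m\geq M/2$. Let $D=W_{k+1}-W_k$. By Lemma \ref{taylor}, $\|D\|_q\leq C_qK$, and by (\ref{mgf}), $\|\eta\|_q\leq C_qM^{-1/2}$. Define
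\[
\tilde h(x)=\E[h(W_k+x)\,|\,R],\qquad J=\E\big[\tilde h(D)-\tilde h(Y_1)-\lambda\eta Y_1\tilde h'(Y_1)\,\big|\,R\big].
\]
Given $R$, the variables $D$ and $W_k$ are independent. Lemma \ref{odd} with $g(x)=\E[Y_1h'(x+Y_1)]$ therefore gives
\begin{equation}\label{J}
\E h(W_{k+1})-\E h(W_k+Y_1)=\E J+O\big(\Lambda\delta_k\omega_k(h'')\big).
\end{equation}
We claim that
\[
|J|\leq C\big(\Lambda/m+L^2\eta^2\,\E[1+D\,|\,R]\big)\big(\|h'\|+\|h''\|\big).
\]
If $L|\eta|\leq1/2$, then $\rho\geq1/2$, $\rho^\lambda\leq\ee$ and $\rho^\lambda=1+\lambda\eta+O(L^2\eta^2)$. In this case the claim follows from (\ref{split}), Lemma \ref{two} applied to $x\mapsto\tilde h(\rho^\lambda x)$, and a Taylor expansion of $\tilde h(\rho^\lambda Y_1)$ about $Y_1$. If $L|\eta|>1/2$, it follows from $|J|\leq\|h'\|\,\E[D+1+L|\eta|\,|\,R]$. Taking expectations proves (\ref{st1}).

Now apply the same argument to $\tilde h(x)-\tilde h'(0)x$, using the second bound of Lemma \ref{two}. With $\Xi=\E[D\,|\,R]-1-\lambda\eta$, this gives
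\[
|J-\tilde h'(0)\Xi|\leq C_\lambda\big(1/m+\eta^2\,\E[1+D^2\,|\,R]\big)\|\tilde h''\|.
\]
The random variables $\tilde h'(0)$ and $\|\tilde h''\|$ have $L^2$ norms at most $\omega_k(h')$ and $\omega_k(h'')$. Hence
\begin{equation}\label{J2}
\E J=\E[\tilde h'(0)\Xi]+O_\lambda\big(\omega_k(h'')/m\big).
\end{equation}

It remains to study $\Xi$, whose mean is $\beta_k$. Let $a=m/M\leq1/(r-k+1)$ and $\zeta=U_k-aR$, so that $U_k-m=m\eta+\zeta$ and $R_{k+1}-M'=M'\eta-\zeta$. Then
\begin{align*}
D&=(1+(\lambda-1)\eta)\Big(\frac1m+\frac1{M'}\Big)\zeta^2+\frac{\lambda-1}3\Big(\frac1{m^2}-\frac1{M'^2}\Big)\zeta^3\\
&\quad+\xi_m(U_k)+\xi_{M'}(R_{k+1})-\xi_M(R).
\end{align*}
Given $R$, we have $U_k\sim\mathrm{Bin}(R,a)$. With $\kappa=(1-2a)(1/m-1/M')\in[0,1/m]$, it follows that
\[
\Xi=(\lambda-1)(\eta^2+\kappa\rho/3)+\E\big[\xi_m(U_k)+\xi_{M'}(R_{k+1})-\xi_M(R)\,\big|\,R\big].
\]
Thus $|\beta_k|\leq C_\lambda/m$ by Lemma \ref{taylor}.

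We also have the maximal correlation inequality $\mathrm{Var}(\E[\xi_m(U_k)\,|\,R])\leq a\,\mathrm{Var}(\xi_m(U_k))$. To see this, expand $\xi_m(U_k)$ in products of the standardised indicators that a trial falls in cell $k$. Conditioning on which trials fall in the merged cell replaces each factor by the corresponding standardised indicator for the merged cell, multiplied by a correlation of at most $\sqrt a$. Therefore
\[
\|\Xi-\beta_k\|_2\leq C_\lambda\Big(\frac1M+\frac1{m\sqrt M}+\frac{\sqrt a}m\Big)\leq\frac{C_\lambda}{m\sqrt{r-k}}.
\]
Finally, $\E[\tilde h(Y_1+\beta_k)-\tilde h(Y_1)]=\beta_k\E\tilde h'(0)+O_\lambda(\omega_k(h'')/m)$. Together with (\ref{J}), (\ref{J2}) and the Cauchy--Schwarz inequality, this proves (\ref{st2}).
\end{proof}

\begin{lemma}\label{anti}
There is $m_0=m_0(\lambda)$ such that, if $m_i\geq m_0$ for all $i\geq r/4$, then
\[
\omega_k(g)\leq C_\lambda r^{-1/2}\int_\R(|g|+|g'|),\qquad k\geq r/2.
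\]
\end{lemma}

\begin{proof}
The integral is at least $\sum_{i\in\Z}\sup_{[i,i+1]}|g|\geq\|g\|$, so we may assume that $r$ is large. Fix $(W,\mathcal G)$. Among the cells $r/4\leq i<r/2$ not involved in $\mathcal G$, form $q\geq r/10$ disjoint pairs. Condition on the total of each pair and on all unpaired counts. As in (\ref{split}), $W$ is then a constant plus $q$ independent variables of the form $\rho^\lambda T'$. Here $T'$ is a two-cell statistic, and $\rho$ is the total of the pair divided by the sum of its two $m_i$.

Call a pair good if $1/2\leq\rho\leq3/2$. By Lemma \ref{two}, the law of $T'$ for a good pair tends to $\chi^2_{(1)}$, uniformly, as $m_0\to\infty$. So for large $m_0$, the variable $\rho^\lambda T'$ gives mass at most $1-1/C_\lambda$ to any unit interval.

The Kolmogorov--Rogozin inequality \cite[Chapter III]{petrov} states that, if independent variables give mass at most $1-\epsilon_i$ to unit intervals, then their sum gives mass at most $C(\sum_i\epsilon_i)^{-1/2}$. The conditional probability that $W$ lies in a unit interval is therefore at most $C_\lambda(1+q')^{-1/2}$, where $q'$ is the number of good pairs.

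For large $m_0$, each event $\{\rho<1/2\}$ or $\{\rho>3/2\}$ has probability at most $1/8$. Events of the same kind are negatively correlated, because multinomial counts are negatively associated \cite{jp}. Chebyshev's inequality gives $\PP(q'<q/2)\leq C/r$, so $\E(1+q')^{-1}\leq C/r$. The lemma follows by Jensen's inequality.
\end{proof}

For the rest of this section, $\lambda$ is any real number. Let $N=\sqrt{m_1}/L$, which we assume to be large. Then $|c_j|\leq N^{-1}$ and $|c_j'|\leq N^{-2}$. Define
\[
f(t)=v\sum_{s\in\mathcal L}w(s)\exp\{it(|s|^2+P_3(s)+P_4(s))\},\qquad\tau=(1-2it)^{-1}.
\]

\begin{lemma}\label{low}
There is a real polynomial $\Pi$ of degree at most $3$, depending only on $\lambda$ and $\boldsymbol p$, such that for $0<\epsilon<1$ and $|t|\leq N^{1-\epsilon}$,
\[
f(t)/f(0)=\tau^{d/2}\big(1+\Pi(\tau)/n\big)+O_{r,\epsilon}(N^{-3}).
\]
The coefficients of $\Pi/n$ are $O_r(N^{-2})$, $\Pi(1)=0$, and $\Pi\neq0$ if $r\geq3$. For $\lambda=0$, we have $\Pi(\tau)=(S-1)(\tau-1)/12$.
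\end{lemma}

\begin{proof}
Replacing $\exp\{it(P_3+P_4)\}$ by the first $\lceil3/\epsilon\rceil$ terms of the exponential series costs $O(N^{-3})$. The summand is then $\ee^{-|s|^2/(2\tau)}$ times a polynomial with bounded coefficients. Its Fourier transform on $\mathcal H$ is bounded by a polynomial in $|\xi|$ times $\exp\{-2\pi^2|\xi|^2/(1+4t^2)\}$. Distinct points of the dual lattice are at least $N/\sqrt2$ apart. By Poisson summation, the sum equals the integral over $\mathcal H$ up to $O(N^{-3})$.

Let $Z$ be standard normal on $\mathcal H$. For a polynomial $P$ that is homogeneous of degree $l$,
\[
\E[P(Z)\ee^{it|Z|^2}]=\tau^{(d+l)/2}\,\E P(Z).
\]
Say that a monomial in our expansion has order $a$ if it contains $a$ factors $\sigma_j^{-1}$. Its degree has the parity of $a$. If it contains $t^k$, its coefficient is $O(|t|^kN^{-a})$ and its degree is at least $3k$. Hence it contributes $O(N^{-a})$, and it contributes zero if $a$ is odd. Since $it=(1-\tau^{-1})/2$, the terms of order two are
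\[
\frac12\bigg(\frac{\lambda-(\lambda-1)\tau^{-1}}6\sum_j\frac{s_j^3}{\sigma_j}-\sum_j\frac{s_j}{2\sigma_j}\bigg)^2-\sum_j\frac{s_j^4-3s_j^2+1}{12m_j}+\frac{1-\tau^{-1}}2P_4(s).
\]
They contribute $\tau^{d/2}\Pi_0(\tau)/n$, where $\Pi_0$ is a polynomial of degree at most $3$ that does not depend on $n$. Take $\Pi=\Pi_0-\Pi_0(1)$. Letting $n\to\infty$ in Lemma \ref{local} shows that $\Pi_0(1)=-1/12$.

For $\lambda=0$, the display shows that $\Pi_0$ is linear with constant term $-S/12$, which gives the stated formula. For $\lambda\neq0$, the coefficient of $\tau^3$ is $\lambda^2\E(\sum_jZ_j^3/\sqrt{p_j})^2/72$. This is positive for $r\geq3$, since eliminating $s_r$ from the cubic leaves a non-zero multiple of $s_1^2s_2$.
\end{proof}

The final lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{high}
Let $I(x,y)=\int_x^y|f(t)|\,dt/t$.
\begin{itemize}
\item[(i)] If $r\geq8$, then $I(N^{9/10},N^2)\leq C_rN^{-2}$.
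\item[(ii)] For fixed $\lambda\neq1$, $r\geq7$, $\boldsymbol p$ and $A\geq1$, we have $I(N^{9/10},AN^2)=o(N^{-2})$.
\item[(iii)] For $r=6$ and $0<\epsilon\leq1/10$, we have $I(N^{1-\epsilon},N^2)=O_{\lambda,\boldsymbol p,\epsilon}(N^{-2+2\epsilon})$.
\end{itemize}
\end{lemma}

\section{Proofs of main results}\label{sec4}

We use two elementary facts. First, $1/m_k$ is non-increasing and $S\geq r^2$, so Chebyshev's sum inequality gives
\begin{equation}\label{sums}
\sum_{k=1}^d\delta_k\leq\frac{2S}n,\qquad\sum_{k=1}^d\frac{\delta_k}{\sqrt{r-k}}\leq\frac{CS}{n\sqrt r}.
\end{equation}
Second, for $\ell\geq7$ and $j=1,2$,
\begin{equation}\label{dens}
\|G_\ell^{(j)}\|\leq\int|G_\ell^{(j+1)}|\leq C\ell^{-j/2}.
\end{equation}
For $j=1$ this holds for all $\ell\geq3$, since $G_\ell'$ is unimodal with maximum $O(\ell^{-1/2})$. For $j=2$, write $G_\ell'$ as a convolution of two such densities, each with about $\ell/2$ degrees of freedom.

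\medskip
\noindent\emph{Proof of Theorem \ref{thm1}.} We use Lindeberg's replacement method. With $h_k(x)=\E h(x+Y_{d-k})$,
\begin{equation}\label{tele}
\E h(T_\lambda)-\E h(Y_d)=\sum_{k=1}^d\big\{\E h_k(W_{k+1})-\E h_k(W_k+Y_1)\big\}.
\end{equation}
Inequalities (\ref{st1}) and (\ref{sums}) give (\ref{s1}).

For (\ref{s2}), note that $\beta=\sum_k\beta_k$. Take $h_k(x)=\E h(x+Y_{d-k}+\sum_{i>k}\beta_i)$. Then (\ref{tele}) holds with $Y_d+\beta$ and $Y_1+\beta_k$ in place of $Y_d$ and $Y_1$. We have $\|h_k'\|\leq\|h'\|$ and
\[
\|h_k''\|\leq C(r-k)^{-1/2}(\|h'\|+\|h''\|),
\]
by (\ref{dens}) if $d-k\geq7$ and trivially otherwise. Now apply (\ref{st2}) and (\ref{sums}). \hfill$\Box$

\medskip
\noindent\emph{Proof of Theorem \ref{thm2}.} We may assume that $N$ is large, since otherwise (i) is trivial. Write $\Pi(\tau)=\sum_ka_k\tau^k$ and $G^*=G_d+n^{-1}\sum_ka_kG_{d+2k}$. The derivative of $G^*$ is $O_r(1)$, and its Fourier--Stieltjes transform is $g^*(t)=\tau^{d/2}(1+\Pi(\tau)/n)$.

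The event $|X|\leq N^{1/10}$ has probability $1-O_r(N^{-3})$. On it, $|U_j/m_j-1|\leq1/(2L)$ for all $j$, so Taylor's theorem gives
\[
\big|T_\lambda-|X|^2-P_3(X)-P_4(X)\big|\leq C_rN^{-3}|X|^5\leq C_rN^{-5/2}.
\]
By this and Lemma \ref{local}, it suffices, at a cost of $O_r(N^{-5/2})$, to compare $G^*$ with the distribution function $F$ whose characteristic function is $f/f(0)$. Esseen's smoothing inequality \cite[Chapter V]{petrov} gives
\[
\|F-G^*\|\leq C\int_0^{AN^2}\Big|\frac{f(t)}{f(0)}-g^*(t)\Big|\frac{dt}t+\frac{C_r}{AN^2}.
\]
Let $0<\epsilon\leq1/10$. For $t\leq N^{-3}$, the difference in the integrand is $O_r(t)$, as first moments are bounded. For $N^{-3}\leq t\leq N^{1-\epsilon}$, we use Lemma \ref{low}. For larger $t$, we use $|g^*(t)|\leq C_rt^{-5/2}$. Hence
\[
\sup_z|\PP(T_\lambda\leq z)-G^*(z)|\leq C\,I(N^{1-\epsilon},AN^2)+\frac{C_r}{AN^2}+C_{r,\epsilon}N^{-9/4}.
\]
Since $\|G^*-G_d\|\leq C_rN^{-2}$, parts (i) and (iii) follow from Lemma \ref{high} with $A=1$. For (ii), let $n\to\infty$ and then $A\to\infty$. The function $\sum_ka_kG_{d+2k}$ is not identically zero because $\Pi\neq0$. \hfill$\Box$

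\medskip
\noindent\emph{Proof of Theorem \ref{thm3}.} Fix $z$ and let $l=r-7$. We first replace the eight largest cells. If $L|\eta_l|\leq1/2$, then (\ref{split}) and Theorem \ref{thm2}(i) for eight cells give
\begin{align*}
\PP(T_\lambda\leq z\,|\,W_l,R_l)&=G_7\big(\rho_l^{-\lambda}(z-W_l)\big)+O(L^2/m_l)\\
&=G_7(z-W_l)-\lambda\eta_lg(W_l)+O(L^2/m_l+L^2\eta_l^2),
\end{align*}
where $g(x)=(z-x)G_7'(z-x)$. Here we used that $xG_7'(x)$ and $x^2G_7''(x)$ are bounded. The final estimate is trivially true if $L|\eta_l|>1/2$. Now $\|g'\|\leq C$ and $1/m_l\leq S/(nl)\leq8S/(nr)$. Lemma \ref{odd} therefore gives
\begin{equation}\label{eight}
|\PP(T_\lambda\leq z)-\E G_7(z-W_l)|\leq C\Lambda\delta_l\leq\frac{C\Lambda S}{nr}.
\end{equation}
The difference $\E G_7(z-W_l)-G_d(z)$ is the sum over $k<l$ of the terms in (\ref{tele}), with $h_k(x)=G_{d-k}(z-x)$. By (\ref{dens}), $\|h_k'\|+\|h_k''\|\leq C(r-k)^{-1/2}$. The first bound in (\ref{k1}) follows from (\ref{st1}) and (\ref{sums}).

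For the second bound, we may assume the hypothesis of Lemma \ref{anti}, since otherwise $S/(nr)\geq1/(4m_0)$. Take $h_k(x)=G_{d-k}(z-x-\sum_{i>k}\beta_i)$. Since $\sum_{i\geq l}|\beta_i|\leq C_\lambda/m_l$, inequality (\ref{eight}) gives
\[
|\PP(T_\lambda\leq z)-\E h_{l-1}(W_l)|\leq C_\lambda S/(nr).
\]
For $k<l$, we have
\[
\omega_k(h_k'')+\frac{\omega_k(h_k')}{\sqrt{r-k}}\leq\frac{C_\lambda}{\sqrt{r(r-k)}}.
\]
This follows from (\ref{dens}), using $\omega_k(\cdot)\leq\|\cdot\|$ if $k<r/2$ and Lemma \ref{anti} if $k\geq r/2$. Summing (\ref{st2}) over $k<l$ and using (\ref{sums}) completes the proof. \hfill$\Box$

\medskip
\noindent\emph{Proof of Corollary \ref{cor1}.} We have $G_{d+2}(z)-G_d(z)=-2zG_d'(z)/d$. Theorem \ref{thm2}(ii) and Lemma \ref{low} thus give
\[
\PP(T_0\leq z)=G_d(z)-(q-1)zG_d'(z)+o(n^{-1})=G_d(z/q)+o(n^{-1}),
\]
uniformly in $z$. \hfill$\Box$

\medskip
\noindent\emph{Proof of Corollary \ref{cor2}.} Expand $F_m$ to degree seven. As in Lemma \ref{taylor}, the remainder has mean $O_\lambda(m^{-3})$. For $m=np\geq1$, the central moments of $\mathrm{Bin}(n,p)$ of orders $2,\ldots,7$ are
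\begin{gather*}
m(1-p),\qquad m+O(pm),\qquad3m^2+m+O(pm^2),\\
10m^2+O(m+pm^2),\qquad15m^3+O(m^2+pm^3),\qquad O(m^3).
\end{gather*}
Since $\phi^{(i)}(1)=2(\lambda-1)\cdots(\lambda-i+2)$ for $i\geq3$, summing over the cells gives
\[
\beta=b_\lambda\frac Sn+\frac{(\lambda-1)^2(\lambda-2)^2}{24}\sum_j\frac1{m_j^2}+O_\lambda\bigg(\frac rn+\sum_j\frac1{m_j^3}\bigg).
\]
So $\beta\sim b_\lambda S/n$ in case (i), and $\beta=(2/243+o(1))r^3/n^2+o(1)$ in case (ii). The test function $h(x)=x$, together with (\ref{s2}) and (\ref{k1}), shows that
\[
d_2(T_\lambda,Y_d)=|\beta|+O_\lambda\Big(\frac S{n\sqrt r}\Big),\qquad\dK(T_\lambda,Y_d)=\dK(Y_d+\beta,Y_d)+O_\lambda\Big(\frac S{nr}\Big).
\]
Here $S/(nr)\leq1/(np_*)\to0$. By the local limit theorem for $Y_d$, we have $\dK(Y_d+\beta,Y_d)\to0$ if and only if $\beta/\sqrt r\to0$, and this distance is then asymptotic to $|\beta|/(2\sqrt{\pi r})$. Both parts follow. \hfill$\Box$

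\appendix

\section{Proof of Lemma \ref{high}}\label{appA}

We combine van der Corput differencing with a lattice point count. Related arguments appear in the third derivative test of Sargos \cite{sargos} and, for quadratic forms, in \cite{bg}. Let $e(x)=\ee^{2\pi ix}$, and let $\langle x\rangle$ be the distance from $x$ to $\Z$. In this appendix $0<t\leq2AN^2$, and constants may depend on $r$ and $A$.

\medskip
\noindent\emph{Step 1: Diophantine estimates.} For $Q,\alpha>0$, let $\mathcal D_Q(\alpha)=\max_{q\geq1}(q+Q\langle q\alpha\rangle)^{-1}$, where $q$ runs over the integers. For $H,\varrho>0$ and $\theta\in\R$,
\begin{equation}\label{count}
\#\{k\in\Z:|k|\leq H,\ \langle\alpha k+\theta\rangle\leq\varrho\}\leq C\{1+H\varrho+(H+Q\varrho)\mathcal D_Q(\alpha)\}.
\end{equation}
Indeed, subtracting one solution from the others gives points of the unimodular lattice $\{(k,\alpha k-\nu):k,\nu\in\Z\}$ in the box $[-2H,2H]\times[-2\varrho,2\varrho]$, with distinct first coordinates. If the lattice points in this box span the plane, there are $O(H\varrho)$ of them, by Pick's theorem. Otherwise they are multiples $l(q,\alpha q-\nu)$ of one vector with $q\geq0$. If $q=0$, there is at most one solution. If $q\geq1$, then $|l|(q+Q\langle q\alpha\rangle)\leq2H+2Q\varrho$. This proves (\ref{count}).

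We also have, for $\delta>0$,
\begin{equation}\label{mean}
\mathcal D_Q(\alpha)\leq\frac1{Q\alpha}+2\alpha,\qquad\int_\delta^{2\delta}\mathcal D_Q(\alpha)^3\frac{d\alpha}\alpha\leq C\Big(\frac1{(Q\delta)^3}+\frac\delta Q\Big).
\end{equation}
Terms in the maximum with $q\alpha\leq1/2$ are at most $1/(Q\alpha)$, and the others are at most $1/q\leq2\alpha$. For the latter terms and $\alpha\in[\delta,2\delta]$, we have $q\geq1/(4\delta)$, and the integer $\nu$ nearest to $q\alpha$ satisfies $1\leq\nu\leq4q\delta$. Each such pair $(q,\nu)$ contributes at most $C/(\delta Qq^3)$ to the integral. Summing over the pairs gives (\ref{mean}).

\medskip
\noindent\emph{Step 2: one cell.} Fix a cell and drop its index. With $s=(u-m)/\sigma$, put
\[
\Phi(u)=a(s)\ee^{it(s^2+cs^3)},\qquad a(s)=w_j(s)\ee^{itc's^4},\qquad\psi(\theta)=\frac1\sigma\sum_{u\in\Z}\Phi(u)e(\theta u).
\]
Since $|tc'|\leq2A$, the amplitude $a$ lies in a bounded subset of the Schwartz space. For such amplitudes,
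\begin{equation}\label{osc}
\Big|\int a(y)\ee^{i\kappa y^2+i\xi y}\,dy\Big|\leq\frac C{\sqrt{1+|\kappa|}}\Big(1+\frac{|\xi|}{1+|\kappa|}\Big)^{-2}.
\end{equation}
For $|\kappa|\leq1$, this follows by integration by parts. For $|\kappa|>1$, Parseval's identity turns the integral into $O(|\kappa|^{-1/2})$ times one of the same type, with $(a,\kappa,\xi)$ replaced by $(\hat a,-1/(4\kappa),-\xi/(2\kappa))$.

Set $\alpha=t/(\pi\sigma^2)$, $b=1+t|c|\leq C\sigma$, and
\[
B(k)=1+\frac{t|ck|}\sigma,\qquad\gamma(k,\theta)=B(k)^{-1/2}\Big(1+\frac{\sigma\langle\alpha k+\theta\rangle}{B(k)}\Big)^{-2}.
\]
For integers $h,h'$ with $|h|,|h'|\leq r\sigma$, and $k=h-h'$, we claim that
\begin{equation}\label{diff}
\Big|\frac1\sigma\sum_u(1+s^2)\Phi(u+h)\overline{\Phi(u+h')}e(\theta u)\Big|\leq C\gamma(k,\theta).
\end{equation}
In the variable $y=s+(h+h')/(2\sigma)$, the amplitude is bounded in the Schwartz space. Up to a constant, the phase is $3tcky^2/\sigma+2\pi\sigma(\alpha k+\theta)y$. By Poisson summation and (\ref{osc}), the left side is at most
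\[
CB(k)^{-1/2}\sum_{\nu\in\Z}\big(1+\sigma|\alpha k+\theta-\nu|/B(k)\big)^{-2}.
\]
Since $B(k)\leq C\sigma$, this proves (\ref{diff}).

Now choose
\[
H=\sigma b^{-1/3}\geq1,\qquad Q=\sigma^2/b,\qquad V=b^{1/3}/\sigma+b^{-1/3}\mathcal D_Q(\alpha)\leq2.
\]
For $|k|\leq H$, we have $b|k|/\sigma\leq B(k)\leq2b^{2/3}$. Let $B',y\geq1$ be powers of two. By (\ref{count}), the number of these $k$ with $B'\leq B(k)<2B'$ and $\langle\alpha k+\theta\rangle\leq yB'/\sigma$ is at most
\[
Cy\big(1+B'^2/b+\sigma B'\mathcal D_Q(\alpha)/b\big).
\]
Multiplying by $B'^{-1/2}y^{-2}$, and summing over $y$ and over $B'\leq2b^{2/3}$, gives
\begin{equation}\label{V}
\sup_\theta\sum_{|k|\leq H}\gamma(k,\theta)\leq C\big(1+\sigma b^{-2/3}\mathcal D_Q(\alpha)\big)=CHV.
\end{equation}
Average the sum defining $\psi$ over the shifts $0\leq h\leq H$, and apply the Cauchy--Schwarz inequality with weight $1+s^2$. Then (\ref{diff}) and (\ref{V}) give
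\begin{equation}\label{sup}
\sup_\theta|\psi(\theta)|^2\leq CV.
\end{equation}

\medskip
\noindent\emph{Step 3: all cells.} Average the sum defining $f$ over the shifts $u\mapsto u+h$, where $h\in\Z^r$, $\sum_jh_j=0$ and $0\leq h_j\leq H_j$ for $j<r$. Apply the Cauchy--Schwarz inequality with weight $\Omega(s)=\prod_j(1+s_j^2)$, noting that $v\sum_{\mathcal L}\Omega^{-1}\leq C\sqrt n/\sigma_r\leq C$. Then write the constraint $\sum_ju_j=n$ as an integral over $\theta$. By (\ref{diff}),
\[
|f(t)|^2\leq\frac{C\sigma_r}{H_1\cdots H_{r-1}}\sum_k\int_0^1\prod_{j=1}^r\gamma_j(k_j,\theta)\,d\theta,
\]
where the sum is over $k\in\Z^r$ with $\sum_jk_j=0$ and $|k_j|\leq H_j$ for $j<r$.

For each $k$ there is $j<r$ with $|k_j|\geq|k_r|/r$. For this $j$, we have $|k_r|\leq rH_j$. Since $m_j\leq m_r$, we also have
\[
\gamma_j(k_j,\theta)\leq B_j(k_j)^{-1/2}\leq CB_r(k_r)^{-1/2}.
\]
Regard $k_j$ as determined by the other coordinates. For fixed $k_r$ and $\theta$, sum over the $k_i$ with $i\neq j,r$ using (\ref{V}). Then use $\sigma_r\int_0^1\gamma_r(k_r,\theta)\,d\theta\leq2B_r(k_r)^{1/2}$, and sum over the $O(H_j)$ values of $k_r$. This gives
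\begin{equation}\label{fV}
|f(t)|^2\leq C\sum_{j<r}\prod_{i\neq j,r}V_i\leq C\max_iV_i^{r-2}.
\end{equation}

\medskip
\noindent\emph{Step 4: integration.} (i) For $r\geq8$, (\ref{fV}) gives $|f|\leq C\sum_iV_i^3$. On $[t_0,2t_0]$, the quantities $b$ and $Q$ vary by a factor of at most two. By (\ref{mean}), for each cell,
\[
\int_{t_0}^{2t_0}V^3\frac{dt}t\leq C\Big(\frac b{\sigma^3}+\frac{b^2}{t_0^3}+\frac{t_0}{\sigma^4}\Big)\leq C\Big(\frac1{t_0^3}+\frac{t_0}{N^4}\Big).
\]
Here $b$ is evaluated at $t_0$, and we used $\sigma\geq N$ and $b\leq1+t_0/N$. Summing over dyadic $t_0$ between $N^{9/10}$ and $N^2$ proves (i).

(ii), (iii) Now $\lambda$ and $\boldsymbol p$ are fixed and constants may depend on them, so $\sigma_j\asymp\sqrt n\asymp N$. By (\ref{mean}),
\begin{equation}\label{point}
V\leq C\big\{b^{1/3}/N+b^{-1/3}(b/t+t/N^2)\big\}.
\end{equation}
For $t\leq N$ this is $O(1/t)$, so (\ref{fV}) gives $|f(t)|\leq Ct^{-(r-2)/2}$. This range contributes $O(N^{-9/4})$ in (ii) and $O(N^{-2+2\epsilon})$ in (iii).

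For $t\geq N$, we use $|f(t)|\leq\sqrt n\int_0^1\prod_j|\psi_j(\theta)|\,d\theta$. In Appendix \ref{appB} we prove that, for each cell and every $\epsilon>0$,
\begin{equation}\label{six}
\int_{t_0}^{2t_0}\int_0^1|\psi(\theta)|^6\,d\theta\,\frac{dt}t\leq C_\epsilon N^{-3+\epsilon},\qquad N\leq t_0\leq AN^2.
\end{equation}
H\"older's inequality and a dyadic sum now give (iii). If $\lambda\neq1$, then $b\asymp t/N$ for $t\geq N$. By (\ref{point}) and (\ref{sup}), $\sup_\theta|\psi|\leq CN^{-1/6}$. Using this for the cells beyond the sixth gives $I(N,AN^2)=O(N^{-13/6+2\epsilon})$, which proves (ii). \hfill$\Box$

\section{Proof of inequality (\ref{six})}\label{appB}

Fix a small $\epsilon>0$. Multiplicative constants may depend on $\lambda,\boldsymbol p,A,\epsilon$, but constants in exponents are absolute. It suffices to obtain the bound $N^{-3+C\epsilon}$.

We use the $\ell^2L^6$ decoupling theorem of Bourgain and Demeter \cite{bd} for the parabola, in the following form. Let $1\leq\ell'\leq\ell\leq N^2$. Split an interval $J$ of length at most $\ell$ into $O(\ell/\ell')$ intervals $J'$ of length at most $\ell'$. For $|a_\nu|\leq1$, put $E_J(z,y)=\sum_{\nu\in J\cap\Z}a_\nu e(y\nu-z\nu^2)$. Let $I$ be an interval of length $\ell'^{-2}$, and let $I^*$ be its concentric dilate by the factor $N^\epsilon$. Then
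\begin{equation}\label{dec}
\int_I\int_0^1|E_J|^6\,dy\,dz\leq CN^\epsilon\Big(\frac\ell{\ell'}\Big)^2\sum_{J'}\int_{I^*}\int_0^1|E_{J'}|^6\,dy\,dz+C|I|.
\end{equation}
This is the usual weighted inequality on balls of radius $(\ell/\ell')^2$, after rescaling, averaging over translates in $y$, and H\"older's inequality. The last term accounts for the tail of the weight.

\medskip
\noindent\emph{Step 1: passage to the dual sum.} Cut off $a$ smoothly to $|s|\leq N^\epsilon$; this changes $\psi$ by $O(N^{-1})$. By Poisson summation,
\[
\psi(\theta)=\sum_{\nu\in\Z}e(m(\theta-\nu))\,\mathcal I(\xi_\nu),\qquad\mathcal I(\xi)=\int a(s)\ee^{it(s^2+cs^3-2\xi s)}\,ds,
\]
where $\xi_\nu=\pi\sigma(\nu-\theta)/t$. For $|\xi|>2N^\epsilon$, two integrations by parts give $\mathcal I(\xi)=O((t\xi)^{-2})$. These terms contribute $O(N^{-2})$ in total. The remaining $\nu$ form a subinterval of $[-M,M]$, where $M=CN^\epsilon t_0/N$.

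For $|\xi|\leq2N^\epsilon$, the phase has a non-degenerate stationary point $s_\xi=\xi-\frac32c\xi^2+O(c^2|\xi|^3)$. The critical value has derivative $-2s_\xi$ with respect to $\xi$. It therefore equals $-\xi^2+c\xi^3+R(\xi)$, where $tR'(\xi)=O(|\xi|^3)$ because $tc^2=O(1)$. The method of stationary phase gives
\[
\mathcal I(\xi)=t^{-1/2}\ee^{it(-\xi^2+c\xi^3)}\tilde a(\xi)+O(N^{C\epsilon}t^{-3/2}),\qquad\tilde a(\xi)=\frac{\sqrt{\pi i}\,a(s_\xi)\ee^{itR(\xi)}}{\sqrt{1+3cs_\xi}}.
\]
The supremum and the total variation of $\tilde a$ are $O(N^{C\epsilon})$.

Put $x=\pi m/(2t)$, $x_0=N^2/t_0$ and $\kappa=2c/\sigma$. Then $x\asymp x_0\geq1/A$, $\kappa=O(N^{-2})$, and
\[
t(-\xi_\nu^2+c\xi_\nu^3)=2\pi\{-x(\nu-\theta)^2+\kappa x^2(\nu-\theta)^3\}.
\]
The variation of $\kappa x^2\{(\nu-\theta)^3-\nu^3\}$ over $|\nu|\leq M$ is $O(N^{2\epsilon})$. Define
\[
\Theta(x,\nu)=-x\nu^2+\kappa x^2\nu^3,\qquad\Sigma_J(x,y)=\sum_{\nu\in J\cap\Z}e(y\nu+\Theta(x,\nu)).
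\]
Partial summation gives
\[
|\psi(\theta)|\leq CN^{C\epsilon}\Big\{t_0^{-1/2}\max_J|\Sigma_J(x,2x\theta-m)|+N^{-1}\Big\},
\]
where $J$ runs over the subintervals of $[-M,M]$. Each $|\Sigma_J|$ is bounded by the convolution in $y$ of $|\Sigma_{[-M,M]}|$ with $\min(2M+1,\langle y\rangle^{-1})$. Removing the maximum therefore costs $O(\log N)$ in $L^6$. Changing variables from $(t,\theta)$ to $(x,y)$, we find that the left side of (\ref{six}) is at most
\begin{equation}\label{dual}
CN^{C\epsilon}\bigg\{\frac1{t_0^3x_0}\int_{|x|\leq Cx_0}\int_0^1|\Sigma_{[-M,M]}|^6\,dy\,dx+N^{-6}\bigg\}.
\end{equation}

\medskip
\noindent\emph{Step 2: decoupling.} We freeze the coefficients and iterate over scales, as is usual in variable coefficient decoupling; compare \cite{bhs}. For $i=0,\ldots,9$, let $\ell_i=(2M+1)^{1-i/9}$, $\mathcal X_i=\{x:|x|\leq(i+1)N^{2\epsilon}x_0\}$ and
\[
\mathcal M_i=\max_J\frac1{\ell_i^3x_0}\int_{\mathcal X_i}\int_0^1|\Sigma_J|^6\,dy\,dx,
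\]
where $J$ runs over the subintervals of $[-M,M]$ of length at most $\ell_i$. Clearly $\mathcal M_9\leq CN^{2\epsilon}$.

Let $\ell=\ell_i$ and $\ell'=\ell_{i+1}$, so that $\ell/\ell'\leq CN^{1/8}$. Cover $\mathcal X_i$ by disjoint intervals $I$ of length $\ell'^{-2}$. Their dilates $I^*$ lie in $\mathcal X_{i+1}$ and overlap $O(N^\epsilon)$ times. Let $x_1$ be the centre of $I$. For $x=x_1+z\in I^*$ and $|\nu|\leq M$,
\[
\partial_\nu^2\{\Theta(x,\nu)-\Theta(x_1,\nu)+z\nu^2\}=6\kappa z(x+x_1)\nu=O(\ell'^{-2}N^{-1+4\epsilon}).
\]
So on an interval $J$ of length at most $\ell$, the phase $\Theta(x,\nu)$ equals $\Theta(x_1,\nu)-z\nu^2$, plus an affine function of $\nu$, plus an error $O(N^{-3/4+4\epsilon})$.

The affine function does not affect the integrals over $y$. Since $\ell\leq CN^{1+\epsilon}$, the error changes $\Sigma_J$ by $O(\ell^{1/2})$ and each $\Sigma_{J'}$ by $O(\ell'^{1/2})$. We may therefore apply (\ref{dec}) with $a_\nu=e(\Theta(x_1,\nu))$ and sum over $I$, to obtain
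\[
\mathcal M_i\leq CN^{2\epsilon}(\mathcal M_{i+1}+N^{2\epsilon}).
\]
Hence $\mathcal M_0\leq CN^{20\epsilon}$. Thus (\ref{dual}) is at most $CN^{C\epsilon}\{(M/t_0)^3+N^{-6}\}\leq CN^{-3+C\epsilon}$, as required. \hfill$\Box$

\end{document}
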